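# Locking the internal structure of thick branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multi-field braneworlds, the internal structure of the brane is usually adjusted by displacing the centers of several kinks. We show that with $n$ fields this freedom brings exactly $n-1$ massless scalars to the brane. We then introduce an interaction that keeps the exact background and removes all of them. The resulting brane is unique, is linearly stable, and survives any small change of the potential after one retuning of the bulk cosmological constant. With polynomial potentials of degree six, the number, positions and heights of the energy-density peaks can be prescribed exactly, and every regular profile allowed by the null energy condition can be approximated.

***1. Introduction.*** The Randall–Sundrum model with an infinite extra dimension [1] has smooth versions in which the brane is a domain wall of scalar fields [2–4]. These thick branes may split into sub-branes, and many models have been built to shape this internal structure; see, for instance, [5–9]. Most of them use an auxiliary function $W$ and the potential

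$$V=\tfrac12|\nabla W|^2-\tfrac43W^2, \tag{1}$$

which reduces the field equations to first order. If $W$ is a sum of one-field functions, each field forms a kink with an arbitrary center [7,8]. Bazeia and Lobão [10] used these centers to modify the brane in four models with two and three fields, and checked the stability of the tensor sector.

The centers are integration constants, however, so the Lagrangian does not determine the structure. Aybat and George [11] proved that (1) gives no scalar tachyons. But George [12], and later Chen, Gu and Liu [13], found that such models carry a localized massless scalar, which they constructed for two fields. They rejected the models because of the resulting fifth force. The mode can be avoided with an orbifold on which all fields are odd [11], which excludes displaced kinks, or with modified gravity [13]. It is also absent for a single field [14,15]. In that case the potential can be reconstructed from a chosen profile [3,6], although in general only implicitly.

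Here we remove this obstacle within Einstein gravity with canonical fields. We count the massless scalars for any number of fields. We then show that every first-order brane joining a minimum to a maximum of $W$ can be *locked*: an extra term in the potential makes it unique, free of massless scalars and robust, without changing its profile. Finally, we prove that locked models of degree six realize any prescribed set of peaks.

Fixing a distance through a bulk potential goes back to Goldberger and Wise [16], and terms that vanish on a field-space orbit have been used to build flat-space kink models [17]. The first-order backgrounds and the fluctuation equations used below are also known. What we add are Results 2–5 and the explicit locked models.

***2. Generalities.*** We use the conventions of [10],

$$\mathcal S=\int d^4x\,dy\sqrt{|g|}\left(-\tfrac14R+\tfrac12\nabla_a\phi_i\nabla^a\phi_i-V\right),\qquad ds^2=e^{2A}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2. \tag{2}$$

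For $\phi=(\phi_1,\dots,\phi_n)$ and $A$ depending only on $y$, the equations of motion are

$$\phi''+4A'\phi'=\nabla V,\qquad A''=-\tfrac23|\phi'|^2,\qquad A'^2=\tfrac16|\phi'|^2-\tfrac13V. \tag{3}$$

Here $\nabla$ is the gradient in field space. The energy density is $\rho=e^{2A}(\frac12|\phi'|^2+V)=-\frac34(e^{2A})''$.

By a *brane* we mean a solution of (3) on the whole line, with bounded fields and finite $Z=\int e^{2A}dy$. We identify solutions related by a translation or reflection of $y$, or by a constant shift of $A$.

Instead of (1), we take

$$V=\tfrac12|\nabla W|^2-\tfrac43W^2+U,\qquad U\ge0, \tag{4}$$

with $W$ and $U$ smooth. The Hessian matrices of $V,W,U$ are denoted by $\mathsf V,\mathsf W,\mathsf U$. A *first-order brane* is a solution of

$$\phi'=\nabla W,\qquad A'=-\tfrac23W \tag{5}$$

on which $U=0$, and which runs from a nondegenerate minimum $\phi_-$ to a nondegenerate maximum $\phi_+$ of $W$, with $W(\phi_\pm)=\pm\frac32k_\pm$ and $k_\pm>0$. It solves (3), because $U\geq 0$ forces $\nabla U=0$ on the orbit. The four backgrounds of [10] are of this type, with $U=0$.

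Differentiating $\nabla U=0$ along the orbit gives $\mathsf U\phi'=0$. We call $U$ a *lock* if, at some point of the orbit, $\phi'$ spans the kernel of $\mathsf U$.

Every first-order brane admits a lock. Since $W$ increases strictly along the orbit, let $\gamma(w)$ be the point of the orbit where $W=w$, and set

$$U=\tfrac12\mu^2\,\theta(W)\,|\phi-\gamma(W)|^2,\qquad\mu>0. \tag{6}$$

Here $\theta\ge0$ is smooth, has compact support in $(-\frac32k_-,\frac32k_+)$, and obeys $\theta(0)>0$. Where $\theta>0$, the condition $\mathsf U\xi=0$ gives $\xi=(\nabla W\cdot\xi)\,d\gamma/dw$, which is parallel to $\phi'$. Polynomial locks are given in Section 3.

Let us first check that the second-order equations do not hide other branes. The argument is of Bogomol'nyi type, in the spirit of [2].

**Result 1.** *Any brane of the potential (4) along which $W$ has opposite signs near the two ends solves (5), up to reflection, and has $U=0$. With the lock (6), there is exactly one such brane.*

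Orient $y$ so that $W>0$ near $+\infty$. Equations (3) give $A''=-4A'^2-\frac43V$, with $V$ bounded. Thus $A'$ is bounded, since a large $|A'|$ would blow up at finite $y$. Also $e^{2A}\to0$ at both ends, because $A$ is concave and $Z$ is finite.

Put $D=A'+\frac23W$ and $E=\exp(2A-\frac43\int_0^yW)$. From (3) and (4),

$$(ED)'=-E\left(\tfrac13|\phi'-\nabla W|^2+\tfrac23U\right). \tag{7}$$

The signs of $W$ give $E\le Ce^{2A}$, where $C$ denotes a generic constant. The monotonic function $ED$ therefore vanishes at both ends, and hence everywhere. This yields (5) and $U=0$. With the lock (6), the brane must cross $W=0$ at the point $\gamma(0)$, which determines the solution of (5). ∎

We now turn to fluctuations. The tensor and vector equations involve only $A$, so they are unaffected by $U$. There is a localized massless graviton, no tensor tachyon [3,10], and no localized vector mode [6,14].

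For the scalar sector, let $\phi\to\phi+\varphi$ and

$$ds^2=e^{2A}(1-2F)\eta_{\mu\nu}dx^\mu dx^\nu-(1+4F)dy^2,\qquad \Psi=(\Psi_0,\psi)=e^{2A}(\sqrt3F,\varphi).$$

We use Eqs. (23)–(26) of [12], with $\kappa^2=2/3$ and $\sigma=-A$. They state that, for any $V$, a mode of four-dimensional mass $m$ obeys

$$\Psi_0'=\tfrac{2}{\sqrt3}\,\phi'\cdot\psi,\qquad-\Psi''+\mathcal P\Psi=m^2e^{-2A}\Psi, \tag{8}$$

$$\mathcal P=\begin{pmatrix}-2A''&\frac4{\sqrt3}(\phi''+A'\phi')^T\\ \frac4{\sqrt3}(\phi''+A'\phi')&\ 4A'^2+2A''+4\phi'\phi'^T+\mathsf V\end{pmatrix},$$

and that its kinetic coefficient is $\mathcal N=\int e^{-2A}|\Psi|^2dy$.

The matrix $\mathcal P$ is bounded and $e^{-2A}$ is bounded below. Multiplying (8) by $\Psi$ times a squared cutoff then shows that a mode with finite $\mathcal N$ has $\Psi,\Psi'\in L^2(dy)$, and that

$$m^2\mathcal N=q(\Psi)\equiv\int\left(|\Psi'|^2+\Psi\cdot\mathcal P\Psi\right)dy.$$

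On a first-order brane, (4) gives

$$\mathsf V=\mathsf W^2+\mathsf W'-\tfrac83\phi'\phi'^T-\tfrac83W\mathsf W+\mathsf U. \tag{9}$$

The factorization of [11,12] thus acquires one nonnegative term:

$$q(\Psi)=\int\left(|\Psi'-M\Psi|^2+\psi\cdot\mathsf U\psi\right)dy,\qquad M=\begin{pmatrix}0&\frac2{\sqrt3}\phi'^T\\ \frac2{\sqrt3}\phi'&\ \mathsf W-\frac43W\end{pmatrix}. \tag{10}$$

**Result 2.** *A first-order brane has no scalar tachyons. Its number of normalizable massless scalars is*

$$N_0=\dim\{\xi(y):\ \xi'=\mathsf W\xi,\ \ \mathsf U\xi=0\}-1. \tag{11}$$

*In particular, $N_0=n-1$ if $U=0$, and $N_0=0$ if $U$ is a lock.*

Equation (10) gives $m^2\ge0$. Equality holds exactly when $\mathsf U\varphi=0$ and $\Psi'=M\Psi$, that is,

$$F'+2A'F=\tfrac23\phi'\cdot\varphi,\qquad\varphi'=\mathsf W\varphi+2F\phi'.$$

Choose $\zeta$ with $\zeta'=2F$, and define $\xi$ and $\alpha$ by

$$\varphi=\xi+\zeta\phi',\qquad F=-\alpha-A'\zeta.$$

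The system becomes triangular:

$$\xi'=\mathsf W\xi,\qquad\alpha'=-\tfrac23\phi'\cdot\xi,\qquad(e^{2A}\zeta)'=-2e^{2A}\alpha. \tag{12}$$

Since $\mathsf W$ is definite at both vacua, every solution $\xi$ decays exponentially at both ends. Hence $\alpha$ and $e^{2A}\zeta$ have finite limits.

Now $\Psi_0/\sqrt3=-e^{2A}\alpha-A'e^{2A}\zeta$ and $A'\to\mp k_\pm$. So $\Psi\in L^2(dy)$ already requires $e^{2A}\zeta\to0$ at both ends. This fixes both integration constants:

$$\int e^{2A}\alpha\,dy=0,\qquad\zeta=-2e^{-2A}\int_{-\infty}^ye^{2A}\alpha\,dy.$$

With this choice $\zeta$, $F$ and $\varphi$ are bounded, so $\mathcal N$ is finite. Each $\xi$ therefore gives one normalizable solution, and all of them arise in this way.

The solution is zero exactly when $\xi$ is a constant multiple of $\phi'$. Indeed, $\Psi=0$ makes $\zeta$ constant, while $\xi=\phi'$ gives $\alpha=A'$ and $\zeta=-1$. As $\mathsf U\varphi=\mathsf U\xi$, this proves (11). For a lock, $\mathsf U\xi=0$ makes $\xi$ proportional to $\phi'$ at one point, and hence everywhere. ∎

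The norm of a massless mode has a simple form. Integration by parts with (12) gives

$$2\!\int e^{2A}\zeta\,\phi'\!\cdot\xi\,dy=-6\!\int e^{2A}\alpha^2dy,\qquad \int e^{2A}\zeta^2|\phi'|^2dy=3\!\int e^{2A}(\alpha^2-F^2)\,dy,$$

and so

$$\mathcal N=\int e^{2A}\left(|\xi|^2-3\alpha^2\right)dy. \tag{13}$$

Both (4) and (6) are special forms, so one may worry that locking needs a tuned potential. The next result shows that only one constant must be tuned, as for any flat brane [1,18].

**Result 3.** *Consider a locked first-order brane. Let $\delta V$ be any smooth function that is small enough in the $C^3$ norm on a ball containing the orbit and its endpoints. There is a small constant $\Lambda$ such that $V+\delta V+\Lambda$ has a brane close to the original one, with uniformly close energy density. Moreover, there is $c>0$ such that, on all these branes,*

$$q(\Psi)\ge c\int|\Psi|^2dy \tag{14}$$

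*for every $\Psi\in H^1$ obeying the constraint in (8). In particular, none of them has a tachyonic or massless scalar mode.*

We begin with existence. At the vacua, $\mathsf V=\mathsf W^2-\frac83W\mathsf W+\mathsf U$ is positive definite. So $\phi_\pm$ move to nearby minima of $\tilde V=V+\delta V$.

Write $\tilde\phi=\phi+\omega+\xi$, where $\omega$ interpolates between the two displacements with a fixed smooth step function, and $(1+y^2)^{1/2}\xi\in H^2$. Put $\tilde A'=p-\frac23\int_0^y|\tilde\phi'|^2$. We solve for $(\xi,p)$ the system

$$\tilde\phi''+4\tilde A'\tilde\phi'-\nabla\tilde V(\tilde\phi)=0,\qquad\int\xi\cdot\phi'\,dy=0,$$

taking the first equation in $L^2$ with the same weight. For any solution,

$$\Lambda=\tfrac12|\tilde\phi'|^2-3\tilde A'^2-\tilde V$$

is independent of $y$, so (3) holds for the potential $\tilde V+\Lambda$.

Writing $u$ for the variation of $A'$, the linearized equations at $\delta V=0$ are

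$$\xi''+4A'\xi'-\mathsf V\xi+4u\phi'=0,\qquad u'=-\tfrac43\phi'\cdot\xi'. \tag{15}$$

At each end, the limit of the operator $\partial_y^2+4A'\partial_y-\mathsf V$ has $n$ growing and $n$ decaying exponential solutions, because $\mathsf V(\phi_\pm)>0$. An ordinary differential operator with such hyperbolic limits is Fredholm, with index equal to the difference between the numbers of growing solutions at the two ends [19]. Here the index is zero.

The weight does not change the limits, and the term $u\phi'$ is compact since $\phi'$ decays exponentially. The extra unknown $p$ is matched by the extra scalar equation. It therefore suffices to show that the kernel is trivial.

For a solution of (15), the quantity $\delta\Lambda=\phi'\cdot\xi'-6A'u-\nabla V\cdot\xi$ is constant, and

$$\left[e^{4A}\left(u+\tfrac23\phi'\cdot\xi\right)\right]'=-\tfrac23\,\delta\Lambda\,e^{4A}.$$

Integrating over the line gives $\delta\Lambda=0$, and then $u=-\frac23\phi'\cdot\xi$.

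Set $g=\xi'-\mathsf W\xi$. By (9), Eq. (15) becomes $g'+(\mathsf W+4A')g=\mathsf U\xi$. Hence

$$\left(e^{4A}\xi\cdot g\right)'=e^{4A}\left(|g|^2+\xi\cdot\mathsf U\xi\right).$$

A second integration gives $g=0$ and $\mathsf U\xi=0$. The lock makes $\xi$ a multiple of $\phi'$, and the condition $\int\xi\cdot\phi'\,dy=0$ gives $\xi=u=0$.

The implicit function theorem now provides the brane. As $\delta V\to0$, the quantities $\tilde\phi$, $\tilde\phi'$, $\tilde A'$ and, by (3), $\tilde{\mathcal P}$ converge uniformly. So does $\tilde\rho$, if $\tilde A(0)=A(0)$. In addition, $\int y^2|\tilde\phi'|^2dy$ stays bounded.

Suppose next that (14) fails. Then there are perturbations $\delta V_l\to0$, possibly zero, and constrained $\Psi_l$ of unit $L^2$ norm with $q_l(\Psi_l)\le1/l$. The $\Psi_l$ are bounded in $H^1$. Since $\tilde{\mathcal P}_l\to\mathcal P$ uniformly and the unperturbed form (10) is nonnegative, $q(\Psi_l)\to0$.

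A subsequence converges, weakly and locally uniformly, to a square-integrable $\Psi$ with $q(\Psi)=0$. The proof of Result 2 shows that $\Psi=0$. It remains to exclude that the norm escapes to infinity.

For $y\ge R$, with $R$ large, we have $\mathsf W-\frac43W\le-b<0$. Let $\|\cdot\|$ be the $L^2$ norm on $(R,\infty)$, and drop the index $l$. Multiplying the lower component of $\Psi'-M\Psi$ by $\psi$ and integrating gives

$$b\|\psi\|^2\le\tfrac12|\psi(R)|^2+\|\psi\|\left(C\|\Psi_0\|+\|\Psi'-M\Psi\|\right).$$

The constraint reads $\Psi_0=-\frac2{\sqrt3}\int_y^\infty\tilde\phi'\cdot\psi\,dy$, so

$$\|\Psi_0\|^2\le\tfrac43\|\psi\|^2\int_R^\infty(y-R)|\tilde\phi'|^2dy\le\frac CR\|\psi\|^2.$$

Fix $R$ large enough to absorb the term with $\Psi_0$. Then $\|\Psi_l\|\to0$ on $(R,\infty)$. The same argument applies at $-\infty$, where $\mathsf W-\frac43W\ge b$. This contradicts the unit norm. ∎

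Since $q$ is the potential energy of the linearized dynamics, (14) also keeps scalar perturbations of finite energy bounded in $L^2$ for all times.

***3. Specific Models.*** We now apply these results, first to a model of [10] and then to an arbitrary number of fields.

<div align="center"><i>Two fields</i></div>

Consider the first model of [10], with equal widths:

$$W=r\left(\phi-\tfrac13\phi^3\right)+r\left(\chi-\tfrac13\chi^3\right),\qquad\phi=\tanh r(y-a),\qquad\chi=\tanh r(y+a).$$

Here $2A=-f(y-a)-f(y+a)$, where $f$ is even and $f''=\frac43r^2\,\mathrm{sech}^4ry$.

For $U=0$ there is one massless scalar, given by $\xi=\partial_a(\phi,\chi)$ and $\alpha=\partial_a(A-\frac12\ln Z)$. Using $\partial_a^2A=-\frac23|\xi|^2$ in (13), we obtain

$$\mathcal N=-\tfrac34Z\,\partial_a^2\ln Z.$$

A mass at $y=0$ couples to this mode through $F(0)=\frac12\partial_a\ln z$, where $z=Ze^{2f(a)}$. Since $4\pi G_4=1/Z$, the ratio of the scalar force to the Newtonian one is

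$$\beta=\frac{ZF(0)^2}{\mathcal N}=\frac{(\partial_a\ln z)^2}{3\left[2f''(a)-\partial_a^2\ln z\right]}. \tag{16}$$

We have $z=\int\exp[2f(a)-f(y-a)-f(y+a)]\,dy$. The $a$-derivative of the exponent is $\int_{-a}^af''-\int_{y-a}^{y+a}f''$, which is positive for $a>0$ and $y\neq0$. Thus $\beta>0$ whenever the kinks are displaced.

Far from the origin, $f(y)$ is linear in $|y|$ up to exponentially small terms. It follows that $z=2a+\text{const}$ at large $a$, up to terms that are exponentially small together with their derivatives. Equation (16) then gives $\beta\to1/3$. Solar-system tests require $\beta\lesssim10^{-5}$ [20].

The addition formula for $\tanh$ supplies a quartic lock,

$$U=\tfrac12\mu^2\left[\chi-\phi-\tanh(2ra)\,(1-\phi\chi)\right]^2. \tag{17}$$

The separation is now a coupling constant. The warp factor and energy density are exactly those of [10], but the massless scalar is absent for every $\mu>0$. For unequal widths, and for the other three models of [10], the lock (6) has the same effect.

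<div align="center"><i>Any number of fields</i></div>

Let $t_i=\phi_i/v_i$ with $v_i>0$. We take the auxiliary function of [8], plus a constant, and extend (17) to a chain:

$$W=W_0+r\sum_{i=1}^nv_i^2\left(t_i-\tfrac13t_i^3\right),\qquad U=\tfrac12\mu^2\sum_{i=1}^{n-1}L_i^2, \tag{18}$$

$$L_i=t_i-t_{i+1}-\tau_i(1-t_it_{i+1}),\qquad\tau_i=\tanh r(a_{i+1}-a_i).$$

The potential (4) has degree six for every $n$. With $x_i=r(y-a_i)$, the brane is

$$\phi_i=v_i\tanh x_i,\qquad A=A_0-\tfrac23W_0y+\tfrac19\sum_iv_i^2\left(4\ln\mathrm{sech}\,x_i+\mathrm{sech}^2x_i\right). \tag{19}$$

Define $T_i=\frac43rv_i^2$ and $T=\sum_i T_i$. Any given $k_\pm>0$ are obtained by taking $T=\frac32(k_++k_-)$ and $W_0=\frac34(k_+-k_-)$. Then $|W|\le T$ on the brane.

On the orbit $\partial L_i/\partial t_{i+1}=\tau_it_i-1\ne0$, so the $n-1$ gradients $\nabla L_i$ are independent and $U$ is a lock.

The brane is also unique in the sense of Result 1. In a bounded solution of (5), each $t_i$ is a kink or equals $\pm1$. If one of them equals $\pm1$, the equations $L_i=0$ force all of them to take that value, which is not a brane. If all are kinks, the same equations fix their separations. Results 1–3 therefore apply to (19) for every $\mu>0$.

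**Result 4.** *Choose any positions $y_1<\dots<y_n$, any heights $h_1,\dots,h_n>0$ and any $k_\pm>0$. For every sufficiently large $r$, there are $v_i$, $a_i$ and $A_0$ such that the energy density of (19) has exactly $n$ local maxima, located at the points $y_i$, with $\rho(y_i)=h_i$.*

Along the brane,

$$W'=\tfrac34r\sum_jT_j\,\mathrm{sech}^4x_j,\qquad\rho=e^{2A}\left(W'-\tfrac43W^2\right),$$

$$G\equiv e^{-2A}\rho'=W''-4WW'+\tfrac{16}9W^3.$$

For the moment set $A(y_1)=0$. Then $\Omega^{-1}\le e^{2A(y_i)}\le\Omega$, where $\Omega=e^{4T(y_n-y_1)/3}$. Consider the compact convex set of parameters

$$\sum_iT_i=T,\qquad T_i\ge\epsilon\equiv\frac{T\min_jh_j}{12\,\Omega^2\sum_jh_j},\qquad s_i\equiv r(y_i-a_i)\in[-1,1].$$

In the core $|x_i|\le1$, the contributions of the other kinks to $W'$ and its derivatives are exponentially small in $r$. Uniformly on the parameter set,

$$e^{-2A}\rho=\tfrac34rT_i\left[\mathrm{sech}^4x_i+O(1/r)\right],\qquad G=-3r^2T_i\left[\mathrm{sech}^4x_i\tanh x_i+O(1/r)\right]. \tag{20}$$

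The last error term has an $x_i$-derivative that is also $O(1/r)$.

Since $\mathrm{sech}^41>1/6$, the numbers $w_i=\rho(y_i)/(\frac34rT_i)$ lie in $[1/(6\Omega),\,2\Omega]$ for large $r$. Consequently the continuous map

$$T_i\mapsto T\,\frac{h_i/w_i}{\sum_jh_j/w_j},\qquad s_i\mapsto\Pi\!\left(s_i+\frac{G(y_i)}{r^2T}\right),$$

where $\Pi$ is the projection onto $[-1,1]$, sends the parameter set into itself. By Brouwer's theorem it has a fixed point.

At that point $T_i\propto h_i/w_i$, so $\rho(y_i)\propto h_i$. The common factor is removed by choosing $A_0$, which only rescales the coordinates $x^\mu$.

By (20), $G(y_i)<0$ if $s_i=1$ and $G(y_i)>0$ if $s_i=-1$. Neither endpoint can be fixed, so $|s_i|<1$ and $G(y_i)=0$. The function $\mathrm{sech}^4x\tanh x$ has a single, simple zero in $[-1,1]$. Thus $y_i$ is the only critical point of $\rho$ in its core, and it is a maximum.

Outside all the cores we use $(\mathrm{sech}^4x)_{xx}=(20\tanh^2x-4)\,\mathrm{sech}^4x$ and $20\tanh^21-4>7$. These give $W'''\ge7r^2W'$. We also have $W'\le rT$ and $|W''|\le4rW'$, so

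$$G'=W'''-4W'^2-4WW''+\tfrac{16}3W^2W'\ge(7r^2-20rT)\,W'>0$$

for $r>3T$. Every critical point outside the cores is therefore a minimum. ∎

No one-field model with a polynomial $W$ of fixed degree $d$ can do this for all $n$. There $G$ is a polynomial of degree $3d$ in a monotonic field, so $\rho$ has at most $3d$ critical points.

The family (18) also controls the whole profile. By (3), every model obeys $A''\le0$, which is the null energy condition. For regular profiles this is the only restriction.

**Result 5.** *Let $\bar A$ be smooth, with $\bar A''\le0$, with $\bar A'(\pm\infty)=\mp k_\pm$ and $k_\pm>0$, and with bounded derivatives of orders two to four. There are locked branes (19), with the same $k_\pm$, such that $A'-\bar A'$, $A''-\bar A''$ and $\rho-\bar\rho$ are all $O(n^{-2/3})$, uniformly in $y$.*

The function $\bar W=-\frac32\bar A'$ is nondecreasing. Take $T_i=T/n$, and choose $a_i$ so that

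$$\bar W(a_i)=-\tfrac32k_-+\left(i-\tfrac12\right)T/n.$$

Let $S$ be the step function that starts at $-\frac32k_-$ and jumps by $T/n$ at each $a_i$. Then $|S-\bar W|\le T/(2n)$.

On the brane (19), $W$ is the convolution $S*K$ with $K(y)=\frac34r\,\mathrm{sech}^4ry$. This kernel is even, has unit integral, has second moment proportional to $r^{-2}$, and obeys $\int|K'|\,dy=\frac32r$. Writing $W-\bar W=(S-\bar W)*K+(\bar W*K-\bar W)$ and using Taylor's formula, we find

$$|W-\bar W|\le\frac T{2n}+\frac C{r^2},\qquad|W'-\bar W'|\le\frac{3rT}{4n}+\frac C{r^2}.$$

The choice $r\propto n^{1/3}$ gives the estimates for $A'$ and $A''$. With $A(0)=\bar A(0)$, we then have $|A-\bar A|\le Cn^{-2/3}|y|$. Since $e^{2\bar A}$ decays exponentially, the estimate for $\rho$ follows. ∎

***4. Conclusion.*** Displacing the kinks of a first-order model changes the structure of the brane, but leaves it undetermined and produces $n-1$ massless scalars. In the simplest split brane, the resulting force approaches one third of Newton's.

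The lock removes all these modes while keeping the analytic background. It selects a unique brane, whose existence and scalar stability persist for general nearby potentials with only the usual tuning of the cosmological constant. Potentials of degree six suffice to prescribe any number of peaks, with their positions and heights, and to approximate any admissible warp factor.

The stability established here is classical and linear. The constant in (14) and the size of the allowed $\delta V$ depend on the model, and we have not estimated them. Inequality (14) is also not a four-dimensional mass gap, since its norm differs from $\mathcal N$. We expect the lifted modes to appear as resonances of the continuum for small $\mu$. Their masses and widths, and the localization of matter on locked branes, are natural next questions.
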